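# Roughness bounds and exponential stabilization of Laplacian fronts by tip splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Growth driven by a harmonic field is unstable, yet the branched patterns it produces often advance behind a regular envelope. Simulations of thin fingers, supported by a one-finger estimate, have linked this regularity to the splitting of tips at a threshold velocity. In this paper we obtain exact results for the many-finger problem. We bound the flux absorbed by any part of a pattern in terms of the finger length in that part. The estimated finger density becomes a sharp lower bound, and an exact local law follows for any smooth envelope. If the density is also bounded above, as it is for fingers of finite width, the mean-square distortion of the field on the envelope is bounded uniformly in time and system size. These results hold for arbitrary branch shapes. For parallel fingers we also solve the cycle of splitting and screening, and find that the mean velocity of a finger *decreases* with its flux. Splitting then reverses the Mullins–Sekerka instability, and finite perturbations of the front decay exponentially at all wavelengths.

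## I. Introduction

When an interface advances in response to a harmonic field, its protrusions collect more flux than its troughs and run ahead [1]. The front breaks into fingers, which screen one another and branch. Nevertheless, electrodeposits [2], viscous fingers [3] and smoldering fronts [4] can form densely branched patterns with a flat or circular outline.

Early explanations relied on additional physics, such as the resistance of the deposit [2] or a finite diffusion length [5]. Pecelerowicz and Szymczak [6] proposed that two ingredients suffice: fingers keep a fixed width, and they split on reaching a velocity $v_c$. Their simulations produced regular envelopes. Assigning each active finger its own strip and the velocity $v_c$, they estimated the finger density in a field gradient $J$ as

$$n_c=\frac{2J^2}{\pi v_c^2}. \tag{1}$$

Later work on thin fingers has addressed the direction of growth [7] and the inference of growth rules from patterns [8]. Stability has been proved for regularized random aggregation, but in a regime where the averaged dynamics is not unstable [9]. To our knowledge, no bound on the envelope has been derived from the splitting rule. Moreover, the constant envelope velocity proposed in Ref. [6] only cancels the linear instability, without providing linear damping.

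In this paper we go beyond that picture in three ways. First, we replace Eq. (1) by exact relations, valid in the model of Ref. [6] and in a much wider class. Second, we prove that a velocity threshold and a bounded finger density together limit the roughness of the envelope. Third, in an anisotropic version of the model and with no assumption on the density at later times, we prove that splitting damps perturbations exponentially.

## II. Thin-finger model

Fingers grow from the base $y=0$, either in a half plane or in a periodic channel of width $W$. The pattern $K_t$ consists of the region $y\le0$ and finitely many smooth arcs. Seeds are regarded as short fingers grown from the base. We consider any time interval containing finitely many splittings.

Let $g_t$ map the exterior of the pattern conformally onto the upper half of the $\omega$ plane, with $g_t'\to1$ at infinity, and let $f_t=g_t^{-1}$. The field is $\Psi=J\,\mathrm{Im}\,g_t$. Extended by zero on $K_t$, it is continuous and subharmonic, and $0\le\Psi\le Jy$ above the base. Near the tip with image $a_i$,

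$$\Psi\simeq C_i\sqrt r\cos\frac\theta2,\qquad C_i^2=\frac{2J^2}{|f_t''(a_i)|}. \tag{2}$$

If the tips move with velocities $v_i$, the Loewner equation in the channel is [10,11]

$$\dot g_t=\sum_i d_i\,\frac{\pi}{W}\cot\frac{\pi(g_t-a_i)}{W},\qquad d_i=\frac{v_i}{|f_t''(a_i)|}. \tag{3}$$

In the half plane the summand is $d_i/(g_t-a_i)$.

Far from the pattern, $\Psi\simeq J(y-h)$ in the channel, which defines the mean height $h$ of the front. In the half plane, $g_t\simeq z+A/z$. Equation (3) gives $\dot h=(\pi/W)\sum d_i$ and $\dot A=\sum d_i$. Hence the energy

$$E=J^2Wh\quad\text{(channel)},\qquad E=\pi J^2A\quad\text{(half plane)} \tag{4}$$

obeys

$$\dot E=\frac\pi2\sum_i C_i^2v_i. \tag{5}$$

This is the thin-finger counterpart of Halsey's capacity relation for diffusion-limited aggregation [12], and of the energy balance of branching cracks [13].

We record where the energy is deposited. For a region $S$, let

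$$\nu(S)=\frac\pi2\int_{\text{fingers in }S}C^2\,d\ell, \tag{6}$$

where $C$ is the amplitude that the tip had when it laid down the element $d\ell$. By Eq. (5), the total mass of $\nu$ is $E$.

## III. Tip splitting

In Ref. [6] the tips follow the field lines with $v_i=C_i$ and split when $v_i=v_c$. The daughters start at $v_s=2^{-3/10}v_c$. We call a tip active if $v_i\ge v_s$.

The essential consequence of this rule is that $C_i\le v_c$ for every growing tip. If $L(S)$ is the finger length in $S$, then

$$\nu(S)\le\frac\pi2v_c^2L(S). \tag{7}$$

The deposit also controls the present field locally. *At any time, every continuous function $\varphi$ with square-integrable gradient and compact support in $y>0$ satisfies*

$$\left(\int\nabla\Psi\cdot\nabla\varphi\right)^2\le\nu(\operatorname{supp}\varphi)\int|\nabla\varphi|^2. \tag{8}$$

Up to sign, the integral on the left is the flux absorbed by the fingers, weighted by $\varphi$. A channel pattern is understood here to be repeated periodically in the plane.

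The proof is given in Appendix A. It rests on screening: the energy lost by removing a piece of the final pattern cannot exceed the energy deposited when that piece was grown. The direction of growth, the branching geometry and the dependence of $v_i$ on $C_i$ play no role, and may even be random. In Secs. IV and V, the law $v_i=C_i$ is used only in statements about tip velocities and active tips.

## IV. Results

We begin with the channel. Equations (4) and (7) bound the total finger length:

$$L\ge n_cWh. \tag{9}$$

Thus Eq. (1) is a lower bound on the mean density of every pattern at every time. The constant is sharp, since a periodic comb of spacing $1/n_c$ never splits and has $L/(Wh)\to n_c$.

In the opposite direction, Eq. (5) shows that the length grown by active tips is at most $2^{3/5}n_cWh$. The height $H$ of the pattern satisfies $h\le H$ and $\dot H\le v_c$. Equation (5) therefore also limits the long-time average of the number of active tips to $2^{9/10}n_cW$.

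We now add the second ingredient of Ref. [6], in the form of a bound on the coarse-grained density. Suppose that, for some length $b$ and some $\rho_m\ge n_c$,

$$L(B)\le\pi b^2\rho_m\quad\text{for every closed disk }B\text{ of radius }b. \tag{10}$$

Nonoverlapping fingers of finite width satisfy this with $\rho_m$ of the order of the inverse width. For lines of zero width it is an assumption. It can be enforced by halting any tip that would violate it, which leaves Eqs. (7) and (8) intact.

Put $J_m=J\sqrt{\rho_m/n_c}$. In Appendix B we prove the following. *There is a universal nonincreasing function $\Lambda(s)$, defined for $s\ge9$, with $\Lambda\le54$ and $\Lambda(s)\to1$ as $s\to\infty$, such that Eq. (10) implies*

$$|\nabla\Psi|\le\Lambda(s)J_m\quad\text{wherever}\quad\Psi\ge sJ_mb. \tag{11}$$

This holds in both geometries and involves neither the time nor the system size.

To obtain its geometric meaning, define the envelope $\Gamma$ as the equipotential $\Psi=sJ_mb$, and set

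$$M=\Lambda(s)\sqrt{\rho_m/n_c},\qquad y_0=sb\sqrt{\rho_m/n_c}.$$

The variable $\xi=\exp[2\pi i(\omega-iy_0)/W]$ maps the channel above $\Gamma$ onto the unit disk, with infinity at the center. There

$$1/f'=1+\sum_{m\ge1}c_m\xi^m,\qquad |1/f'|=|\nabla\Psi|/J\le M.$$

For a gently modulated envelope, $|c_m|$ is the slope amplitude of the mode with wave number $k_m=2\pi m/W$. For any envelope, Parseval's identity gives

$$\frac{\langle|\nabla\Psi-J\mathbf e_y|^2\rangle}{J^2}=\sum_{m\ge1}|c_m|^2\le M^2-1, \tag{12}$$

where the average is taken over $\Gamma$ and weighted by the flux. The total roughness is therefore bounded independently of $t$ and $W$. At most $(M^2-1)/\epsilon$ octaves of wave number can contribute more than $\epsilon$ each, however wide the channel.

We can also bound the lead of the foremost finger. The function $\ln(MJ/|\nabla\Psi|)$ is harmonic and nonnegative in the disk, and equals $\ln M$ at its center. With $|\xi|=e^{-\tau}$, Harnack's inequality gives

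$$\frac{J}{|\nabla\Psi|}\ge M^{-2/(e^\tau+1)}\ge1-\frac{2\ln M}{e^\tau+1}.$$

Follow the vertical line upward from the highest point of $\Gamma$, which lies above $H$. Along this line, $dy\ge(W/2\pi)(J/|\nabla\Psi|)\,|d\tau|$. Far away, $W\tau/2\pi=y-h-y_0+o(1)$. Integrating, and using $\int_0^\infty d\tau/(e^\tau+1)=\ln2$, we find

$$H-h\le\frac{\ln2}{\pi}\,W\ln M+y_0. \tag{13}$$

In a wide channel we may choose $1\ll s\ll W/b$. Then $M^2\to\rho_m/n_c$ and $y_0/W\to0$. Equations (12) and (13) force the envelope to become flat as $\rho_m$ approaches $n_c$. For fingers of a given width, this is the limit of the strongest admissible driving.

The threshold is essential. Without it, a single long finger can absorb all the flux while satisfying Eq. (10). For that finger $1/f'=i\cot(\pi\omega/W)$, so the sum in Eq. (12) diverges as $W/(\pi y_0)$. Its lead is $H-h=(\ln2/\pi)W$, which exceeds the wide-channel bound (13) whenever $\rho_m<e^2n_c\approx7.4\,n_c$.

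## V. Inhomogeneous systems

The results of this section do not require Eq. (10). In the half plane, the Loewner equation shows that $(\mathrm{Im}\,g_t)^2$ decreases at a rate of at most $2\dot A$. A pattern of height $H$ therefore has $H^2\le2A$, and Eq. (7) gives

$$L\ge\frac{2J^2A}{v_c^2}\ge\frac{J^2H^2}{v_c^2}. \tag{14}$$

The mass of a tree thus grows at least as the square of its height. This excludes fractal scaling $L\sim H^{D_f}$ with $D_f<2$.

The distribution of the deposit can be determined exactly. Consider a sequence of increasingly fine patterns, for instance with $v_c\to0$ and time rescaled accordingly. Suppose that for each $t\in[0,T]$ they converge in Hausdorff distance to a region $K_t^*$. This region starts from the base, and its boundary in $y>0$ is a smooth curve advancing smoothly with positive normal velocity. *Then, whatever the arrangement of the branches, the deposit converges weakly:*

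$$d\nu\longrightarrow J_{\rm loc}^2\,dx\,dy. \tag{15}$$

Here $J_{\rm loc}(z)$ is the field gradient on the limiting envelope at the moment when it passes through $z$.

To prove this, note that the potentials converge locally uniformly, by Carathéodory's theorem [14] and the maximum principle. Hence so do the energies. Let $\nu^*$ be any weak limit of the deposits at time $T$. Equation (8), applied at time $t$, passes to the limit with $\nu^*(K_t^*\cap\operatorname{supp}\varphi)$ on its right side.

Almost every swept point $z$ is a Lebesgue point of $\nu^*$, with some density $\varrho(z)$. Choose $t$ so that $z$ lies on the envelope. Use the test function (B2), oriented along the normal and shrunk onto $z$. The computation following Eq. (B2) then gives $J_{\rm loc}^2(z)\le\varrho(z)$.

On the other hand, Hadamard's formula for a boundary moving with normal velocity $V$ reads $\dot E=\int J_{\rm loc}^2V\,d\ell$. The total mass of $\nu^*$ is therefore exactly $\int J_{\rm loc}^2\,dx\,dy$. This leaves no room for a strict inequality or for a singular part of $\nu^*$, and Eq. (15) follows.

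In particular, the local length density is at least $2J_{\rm loc}^2/(\pi v_c^2)$, and the part grown by active tips is at most $2^{3/5}$ times this value. If there are $n$ tips per unit length of envelope, Eq. (15) becomes, after local averaging in space and time,

$$n\,\overline{v^3}=\frac2\pi J_{\rm loc}^2\,V. \tag{16}$$

The envelope law $V=\sqrt{2/(\pi n)}\,J_{\rm loc}$ of Ref. [6] is the special case in which every tip moves with velocity $V$.

For a semicircle of radius $r$ we have $J_{\rm loc}=2J\sin\theta$. The tips at polar angles below $\theta$ then satisfy, in the same averaged sense,

$$\sum_{\theta_i<\theta}v_i^3=\frac{4J^2Vr}{\pi}\,(\theta-\sin\theta\cos\theta). \tag{17}$$

The angular law proposed in Ref. [6] is thus exact once each tip is weighted by $v_i^3$. No division into active and dying fingers is needed.

## VI. Damping of the envelope perturbations

A bound on the roughness does not imply that perturbations decay. We now prove decay for fingers that remain parallel, as they do in strongly anisotropic media [15–17].

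Take $N\ge2$ equally spaced vertical fingers in a periodic channel, with the base infinitely far below. Each finger consists of two half lines a small distance $\delta$ apart. All $2N$ tips move with $v=C$ in the exact harmonic field.

When the upper tip of a finger reaches $v_c$, it splits asymmetrically. It continues along its own line, and a daughter appears just behind it on the other line, overgrowing the previous daughter. Specifically, the second line is extended until the velocity of the upper tip has dropped to $v_s$. We allow any $v_s$ between $v_c/\sqrt2$ and $v_c$, including the value $2^{-3/10}v_c$ used above.

Let $y_j$ be the height of finger $j$, and let $G_j$ be the squared amplitude that it would have for $\delta=0$. The shares $p_j=\pi G_j/(2WJ^2)$ obey (Appendix C)

$$\sum_jp_j=1,\qquad d\ln G_j=\frac{2\pi}{W}\sum_{k\ne j}\frac{p_k\,(dy_j-dy_k)}{\sin^2[\pi(a_j-a_k)/W]}. \tag{18}$$

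Within one finger, let $u$ and $w$ be the velocities of the upper and lower tips, and let $D$ be their difference in height. As $\delta\to0$ (Appendix C),

$$u^2+w^2=G,\qquad \frac{\pi D}{\delta}=\frac{1-q^2}{2q}-\ln q,\qquad q=\frac{w^2}{u^2}. \tag{19}$$

A cycle in which $u$ rises from $v_s$ to $v_c$, with $0<w<u$ throughout, exists precisely when

$$v_c^2<G<2v_s^2. \tag{20}$$

During the cycle $\dot D=u-w$, while Eq. (19) gives $dD=(\delta G^3/\pi)\,du/(u^3w^4)$. The mean velocity of the finger is therefore

$$F(G)=\frac{\int_{v_s}^{v_c}u\,\Theta\,du}{\int_{v_s}^{v_c}\Theta\,du},\qquad \Theta=\frac1{u^3w^4(u-w)},\qquad w=\sqrt{G-u^2}. \tag{21}$$

Its derivative $F'(G)$ is the covariance of $u$ and $\partial_G\ln\Theta$ under the weight $\Theta$. We have

$$\partial_G\ln\Theta=-\frac2{w^2}+\frac1{2w(u-w)},$$

$$\partial_u\partial_G\ln\Theta=-\frac{4u}{w^4}+\frac1{2w^3}-\frac1{w(u-w)^2}<0, \tag{22}$$

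where the sign follows from $u>w$. A variable has negative covariance with any strictly decreasing function of itself. Hence *$F'(G)<0$ throughout the range (20).*

The weight $\Theta$ concentrates at $v_c$ or $v_s$ at the two ends of this range, so $F$ falls from $v_c$ to $v_s$. The physical reason is that a larger flux requires a stronger daughter to relieve the tip. That daughter is harder to outrun, and the finger spends more of its cycle near $v_s$.

This leads to nonlinear stability. Let $I$ be a closed subinterval of (20) whose interior contains all the initial $G_j$, and let the upper tips start with velocities in $[v_s,v_c]$. Define

$$\kappa=\min_{G\in I}\,[-GF'(G)]>0,\qquad \Delta=\max_jy_j-\min_jy_j.$$

*For every $N$ and all sufficiently small $\delta$, every finger keeps splitting forever, and*

$$\Delta(t)\le\Delta(0)\,e^{-2\pi\kappa t/W}+o(1), \tag{23}$$

*where the last term vanishes with $\delta$, uniformly in $t\ge0$.*

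Consider first the averaged equations $\dot y_j=F(G_j)$. The finger with the largest $G_j$ is the slowest, so Eq. (18) shows that its $G_j$ cannot increase. Likewise, the smallest $G_j$ cannot decrease. All the $G_j$ therefore remain in $I$.

Next, label the highest and lowest fingers by $+$ and $-$. Deform the flat front into the actual one through the heights $\lambda y_j$, with $0\le\lambda\le1$. Since $\sin^2\le1$, Eq. (18) gives

$$\frac{d}{d\lambda}\ln\frac{G_+}{G_-}\ge\frac{2\pi}{W}\sum_kp_k\big[(y_+-y_k)+(y_k-y_-)\big]=\frac{2\pi\Delta}{W}.$$

The two amplitudes are equal at $\lambda=0$, so

$$\ln(G_+/G_-)\ge2\pi\Delta/W. \tag{24}$$

Consequently $\dot\Delta=F(G_+)-F(G_-)\le-2\pi\kappa\Delta/W$ for almost all $t$. This proves Eq. (23) for the averaged equations. Appendix C carries it over to finite $\delta$.

The individual modes follow by linearizing Eq. (18) about the flat front, where $p_j=1/N$ and the poles are equally spaced. Using $\sum_{l=1}^{N-1}\sin^2(\pi ml/N)/\sin^2(\pi l/N)=m(N-m)$, we obtain the growth rates

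$$\sigma_m=2GF'(G)\,k_m\left(1-\frac mN\right),\qquad m=1,\dots,N-1. \tag{25}$$

Without splitting, $F=\sqrt G$ and every rate is positive, which is the familiar instability of a needle array [16]. With splitting, every rate is negative. A flat front of finger density $n=N/W$ has $G=v_c^2n_c/n$. For $v_s=2^{-3/10}v_c$, the result therefore covers all densities $2^{-2/5}n_c<n<n_c$.

## VII. Summary

We have shown that a splitting threshold constrains the whole pattern. It makes Eq. (1) a sharp lower bound and excludes fractal mass scaling. Combined with a bounded finger density, it limits the total roughness of the envelope independently of time and system size. The estimated envelope law is replaced by the exact relation (16). For parallel fingers, splitting goes further and reverses the sign of the Mullins–Sekerka growth rate at every wavelength.

Two limitations remain. For isotropic fingers of zero width, we have not derived the density bound (10) from the dynamics, nor proved that the envelope tends to a line or a semicircle. The decay law (23) concerns parallel fingers in the range (20), where each daughter is eventually screened. At larger fluxes, more than two branches per finger would have to be followed.

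## Appendix A: Proof of the local inequality

A pattern of period $W$ also has as a period any multiple of $W$. We may thus assume that the support of $\varphi$ fits within one period.

For a set $S$, let $\mathcal E(S)$ be the infimum of $\int_{y>0}|\nabla\Phi|^2$ over continuous $\Phi$ with $\Phi=0$ on $y=0$ and $\Phi\ge Jy$ on $S$. For the pattern itself, the minimizer is $\Phi_t=Jy-\Psi$. Indeed, with $\mu=\nabla^2\Psi\ge0$ in $y>0$, every competitor satisfies

$$\int\nabla\Phi_t\cdot\nabla(\Phi-\Phi_t)=\int(\Phi-Jy)\,d\mu\ge0.$$

The minimum is $J\int y\,d\mu$, which equals the energy (4) by Green's formula.

Given competitors for two sets, their maximum is a competitor for the union and their minimum is one for the intersection. The sum of the two Dirichlet integrals is unchanged. This is Choquet's strong subadditivity [18]. Together with monotonicity, it gives, for any added set $Z$,

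$$\mathcal E(S'\cup Z)-\mathcal E(S')\le\mathcal E(S\cup Z)-\mathcal E(S)\quad\text{if }S\subset S'. \tag{A1}$$

Let $K'=K_t\setminus\{\varphi\ne0\}$, and put $e(t')=\mathcal E(K'\cup K_{t'})$ for $0\le t'\le t$. By Eq. (A1), the increments of $e$ lie between zero and those of $E$. Thus $e$ is absolutely continuous.

Take a time $t'$ at which no splitting occurs, and let $Z_i$ be the arc grown by tip $i$ in the next interval $dt'$. If the tip is outside $\operatorname{supp}\varphi$, this arc already belongs to $K'$ for small $dt'$. Add the remaining arcs one at a time. By Eq. (A1), and by Eq. (5) for a single moving tip, each raises $e$ by at most

$$\mathcal E(K_{t'}\cup Z_i)-\mathcal E(K_{t'})=\frac\pi2C_i^2v_i\,dt'+o(dt').$$

Integration yields $\mathcal E(K_t)-\mathcal E(K')\le\nu(\operatorname{supp}\varphi)$.

Finally, $\Phi_t+\lambda\varphi$ is a competitor for $K'$ for every real $\lambda$. Since $\int\partial_y\varphi=0$,

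$$2\lambda\int\nabla\Psi\cdot\nabla\varphi-\lambda^2\int|\nabla\varphi|^2\le\nu(\operatorname{supp}\varphi).$$

Maximizing over $\lambda$ gives Eq. (8).

## Appendix B: Bound on the field gradient

We adapt the harmonic replacement and rescaling methods of free-boundary theory [19,20]. Equations (7) and (10) give $\nu(B)\le\pi b^2J_m^2$. Averaging over the center of $B$ shows that $\nu(S)$ is at most $J_m^2$ times the area of the $b$-neighborhood of $S$.

### An explicit bound

Let $z_0$ be a point of a finger at height greater than $b$. Let $B$ be the disk of radius $b$ about it, and let $\tilde\Psi$ be harmonic in $B$ and equal to $\Psi$ on $\partial B$. Take $\varphi=\tilde\Psi-\Psi\ge0$ in $B$ and $\varphi=0$ outside. Then $\int\nabla\Psi\cdot\nabla\varphi=-\int|\nabla\varphi|^2$, so Eq. (8) gives $\int|\nabla\varphi|^2\le\nu(B)$.

Write $\psi_0=\tilde\Psi(z_0)$. In the concentric disk of radius $b/3$, Harnack's inequality gives $\psi_0/2\le\tilde\Psi\le2\psi_0$. The pattern is connected, so it contains an arc from $z_0$ to the edge of this smaller disk. On that arc, $\varphi\ge\psi_0/2$.

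The arc meets a family of parallel chords of $B$ of total width $b/3$. Each chord has length at most $2b$, and $\varphi$ vanishes at both its ends. The integral of $|\nabla\varphi|^2$ along each is therefore at least $\psi_0^2/(2b)$. Thus $\psi_0^2\le6\nu(B)$, and

$$\Psi^2\le24\,\nu(B)<(9J_mb)^2\quad\text{for }|z-z_0|\le b/3. \tag{B1}$$

Within $b/3$ of the remaining points of $K_t$, we have $\Psi\le4J_mb/3$ because $\Psi\le Jy$. The equipotential $\Psi=9J_mb$ therefore stays at least $b/3$ from $K_t$.

A positive harmonic function in a disk of radius $r$ satisfies $|\nabla\Psi|\le2\Psi/r$ at the center. Hence $|\nabla\Psi|\le54J_m$ on this equipotential. The maximum principle for $1/f'$ extends the bound to the region above it.

### The limiting constant

Let $\Lambda(s)$ be the best constant in Eq. (11) over all admissible patterns and parameters. It is nonincreasing, and the bare base shows that $\Lambda\ge1$. Suppose that its limit $\Lambda_\infty$ exceeds 1.

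Choose a sequence of patterns and points at which $\Psi/(J_mb)\to\infty$ and $|\nabla\Psi|/J_m\to\Lambda_\infty$. Rescale so that $J_m=1$ and $\Psi=1$ at the chosen point. Then $b\to0$.

Let $\zeta$ be the complex potential, with $\mathrm{Im}\,\zeta=\Psi$ and $\zeta=i$ at that point. On compact subsets of $\mathrm{Im}\,\zeta>0$ we have $|d\zeta/dz|\le\Lambda_\infty+o(1)$, with asymptotic equality at $\zeta=i$. By Montel's theorem and the maximum principle, a subsequence of these derivatives converges to a constant.

After rigid motions to coordinates $(X,Y)$, every compact subset of $Y>0$ is therefore eventually free of fingers, and $\Psi\to\Lambda_\infty Y$ there. The base recedes to infinity. Indeed, $J\le1$ implies that $\Psi$ is at most the distance to the base. The distance from the origin to the base is then at least $(\Lambda_\infty-1)Y-o(1)$ for every $Y>0$.

By the explicit bound, the functions $\max(\Psi,9b)$ are uniformly Lipschitz. A further subsequence of $\Psi$ thus converges locally uniformly in the plane to a subharmonic function $\Psi_\infty\ge0$. The difference $\Psi_\infty-\Lambda_\infty\max(Y,0)$ is also subharmonic, since it is nonnegative, subharmonic in $Y<0$, and zero elsewhere. The limiting absorbed flux is therefore at least $\Lambda_\infty$ per unit length of the line $Y=0$.

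Now take

$$\varphi=\alpha(X)\beta(Y). \tag{B2}$$

Here $\alpha=1$ on $[0,R^2]$ and falls linearly to zero over a distance $R$ on each side. The function $\beta$ is piecewise linear, supported on $[-1,R]$, with its peak $\beta(0)=1$.

The limiting weighted flux is at least $\Lambda_\infty R^2$. The part of the support in $Y\le0$ has area $R^2+2R$, which bounds the limiting deposit. Finally,

$$\int|\nabla\varphi|^2\le(R^2+2R+2)(1+1/R).$$

Equation (8) gives $\Lambda_\infty^2\le1+O(1/R)$. Letting $R\to\infty$ contradicts $\Lambda_\infty>1$.

## Appendix C: Parallel fingers

### Exchange of flux

For vertical half lines, $1/f'$ is imaginary on the real axis and has simple poles only at the tips. Reflection and Eq. (2) give

$$\frac1{f'}=iU,\qquad U=\sum_kp_k\cot\frac{\pi(\omega-a_k)}W.$$

The condition $f'\to1$ at infinity yields $\sum p_k=1$.

Now vary the heights at arbitrary rates $\dot y_k$. The ratio $\dot f/f'$ is real on the real axis, bounded at infinity, and singular only at the tips, where $\dot f=i\dot y_k$. Thus $\dot f=-Pf'$, with

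$$P=\sum_k\dot y_kp_k\cot\frac{\pi(\omega-a_k)}W.$$

An additive real constant in $P$ has been removed by shifting $\omega$. Differentiation with respect to $\omega$ gives $\dot U=P'U-PU'$.

The function $Q=P-\dot y_jU$ is regular at $a_j$, and $\dot U=2Q'U-(QU)'$. Comparing residues at $a_j$ gives $\dot p_j=2p_jQ'(a_j)$, which is Eq. (18).

### Two neighboring tips

Apply the same representation to all $2N$ lines. As $\delta\to0$, the domain converges to the one with $N$ single lines, and $U$ converges with it [14]. The two poles of each finger merge, and their residues add up to that of the single line, $r=G/(2J^2)$. This gives $u^2+w^2=G$.

Place the zero of $U$ between these poles at $\omega=0$. Up to a reflection, the poles are then at $a>0$ for the upper tip and at $-qa$ for the lower one. The other fingers contribute a bounded term to $U$, which is negligible against $1/a$. On the scale $a$,

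$$f'=-\frac ir\,\frac{(\omega-a)(\omega+qa)}{\omega},\qquad f=-\frac ir\left[\frac{\omega^2}2-(1-q)a\omega-qa^2\ln\omega\right]+\text{const}.$$

The ratio of the residues of $1/f'$ is $q$, so $q=w^2/u^2$. The jump of $\mathrm{Re}\,f$ at the origin gives $\delta=\pi qa^2/r$. Evaluating $D=\mathrm{Im}[f(a)-f(-qa)]$ completes Eq. (19).

The errors vanish uniformly for bounded height differences between fingers and for $q$ in compact subsets of $(0,1)$. By Eq. (18) for $2N$ lines, both $q$ and $u$ are strictly monotone in the height of the lower tip. The limiting relation can therefore be inverted uniformly, and the splitting rule fixes a unique position for the daughter.

### Averaging over the cycles

By Eq. (24), the height profiles with all $G_j\in I$ form a compact set, up to a common shift. In a small neighborhood of this set, Eq. (19) holds with uniform errors and $u-w$ is bounded below. Each cycle then lasts a time of order $\delta$. During it the $G_j$ change by $O(\delta)$, since splitting does not change the heights $y_j$.

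Write the duration of a cycle and the advance of the finger as integrals over $D/\delta$. Their ratio is $F(G_j)+o(1)$. Summing over cycles gives

$$y_j(t)=y_j(0)+\int_0^tF(G_j)\,dt'+o(1)$$

on any fixed interval $[0,T]$. The integrand is a Lipschitz function of the heights. By Gronwall's inequality, the heights stay within $o(1)$ of the averaged solution, uniformly over the admissible initial states. In particular, they remain in the chosen neighborhood.

By the sum rule in Eq. (18), the value of $G$ for the flat front is the mean of the initial $G_j$, so it lies in the interior of $I$. Choose $T$ so large that the averaged dynamics brings every admissible profile close to flat. For small $\delta$, the true state at time $T$ then again has all $G_j$ in the interior of $I$, and the argument can be repeated indefinitely. Each repetition multiplies the earlier errors in $\Delta$ by $e^{-2\pi\kappa T/W}$. Their sum is $o(1)$ uniformly in time, which proves Eq. (23).
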